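\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\dhat}{\hat{d}_\tau}
\newcommand{\Lhat}{\hat{L}_\tau}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{A short proof that the null distance encodes causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sakovich and Sormani proved that the null distance of a locally anti-Lipschitz time function $\tau$ satisfies
$$
\dhat(p,q)=\tau(q)-\tau(p) \iff q\in J^+(p),
$$
locally on any spacetime, and globally when $\tau$ is proper. Their argument rests on Temple's null coordinate charts and on estimates for optical functions. We prove the local theorem, under the same hypotheses, from the Gauss lemma in a convex neighborhood. The global theorem follows by taking midpoints. Neither null charts nor limit curves are needed. We also shorten the deduction of their Lorentzian isometry theorem.
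\end{abstract}

\maketitle

\section{Introduction}

The null distance of Sormani and Vega \cite{SV} turns a spacetime with a suitable time function into a metric space, so that spacetimes can be compared using metric geometry. Sakovich and Sormani \cite{SS} showed that the causal structure survives this conversion. Here we give an elementary proof of their result, in both its local form (Theorem~\ref{local}) and its global form (Theorem~\ref{global}).

Throughout, $(N,g)$ is a \emph{spacetime}: a smooth, connected, time oriented Lorentzian manifold. We write $J^\pm(p)$ for the causal future and past of $p$, and $I^\pm(p)$ for the chronological ones. A \emph{generalized time function} is a function $\tau:N\to\mathbb{R}$, possibly discontinuous, that increases strictly along future causal curves. Following Chru\'sciel, Grant and Minguzzi \cite{CGM}, we call $\tau$ \emph{locally anti-Lipschitz} if $N$ is covered by open sets $U$, each carrying a Riemannian distance $d_U$, such that
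\be\label{anti}
x,y\in U,\quad y\in J^+(x) \quad\Longrightarrow\quad \tau(y)-\tau(x)\ge d_U(x,y).
\ee

An important example is the \emph{cosmological time} of Andersson, Galloway and Howard \cite{AGH}, whose value at $p$ is the supremum of the Lorentzian lengths of future causal curves ending at $p$. It is \emph{regular} if it is finite and tends to $0$ along all past inextendible causal curves. In that case it is a continuous \cite{AGH} and locally anti-Lipschitz \cite{SV} time function.

A \emph{piecewise causal curve} $\beta$ from $p$ to $q$ consists of finitely many pieces, each future or past causal, with break points $p=x_0,x_1,\dots,x_k=q$. The \emph{null length} and the \emph{null distance} are
\be
\Lhat(\beta)=\sum_{i=1}^k|\tau(x_i)-\tau(x_{i-1})|,\qquad \dhat(p,q)=\inf_\beta \Lhat(\beta).
\ee
Inserting extra break points does not change $\Lhat(\beta)$. The function $\dhat$ is a pseudometric \cite{SV}, and directly from the definition,
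\be\label{lower}
\dhat(p,q)\ge|\tau(q)-\tau(p)|.
\ee
One says that $\dhat$ \emph{encodes causality} if for all $p,q\in N$,
\be\label{future}
\dhat(p,q)=\tau(q)-\tau(p)\iff q\in J^+(p).
\ee
The implication $\Leftarrow$ always holds, by \eqref{lower}. The converse can fail for distant points even when $\tau$ is anti-Lipschitz \cite[Example 2.2]{SS}. The main theorem of Sakovich and Sormani \cite[Theorem 1.1]{SS} says that it holds locally. We prove it in the following form, which is uniform in $p$.

\begin{thm}\label{local}
Let $(N^{n+1},g)$, $n\ge1$, be a spacetime with a locally anti-Lipschitz generalized time function $\tau$. For each $z\in N$ there are an open set $W\ni z$ and a number $r>0$ with the following property. If $p\in W$, $q\in N$ and $|\tau(q)-\tau(p)|<r$, then \eqref{future} holds, and so does
\be\label{past}
\dhat(p,q)=\tau(p)-\tau(q)\iff q\in J^-(p).
\ee
\end{thm}

The neighborhoods constructed in \cite{SS} are $\dhat$-balls. By \eqref{lower}, the set of points $q$ allowed in Theorem~\ref{local} contains such a ball about $p$. When $\tau$ is continuous at $p$, this set is also a neighborhood of $p$ in the manifold topology. For discontinuous $\tau$ a manifold neighborhood need not exist, as we show in Example~\ref{slit}. As in \cite{SS}, the theorem has an immediate consequence.

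\begin{cor}
If $\tau$ is a regular cosmological time, then every point of $N$ has an open neighborhood in which \eqref{future} holds for all pairs $p,q$.
\end{cor}

Sakovich and Sormani observe that when $\dhat(p,q)=\tau(q)-\tau(p)$, the past directed pieces of an almost minimizing curve are short in total. A function that is both Lipschitz and nondecreasing along future causal curves therefore cannot drop from $p$ to $q$. We keep this idea of theirs. Their function is the optical function of a null chart of Temple \cite{Temple}, which is singular along a timelike geodesic. To prove that it is Lipschitz they study Jacobi fields along the null generators, build a Riemannian metric from them, and estimate a gradient in that metric.

Burtscher and Garc\'ia-Heveling \cite[Theorems 3.3 and 3.4]{BG} independently treated smooth temporal functions, using a Wick rotated metric and a limit curve. By combining their method with the local argument of \cite{SS}, they proved \eqref{future} for locally anti-Lipschitz time functions with future Cauchy level sets \cite[Theorem 1.9]{BG}. Galloway \cite{Galloway} showed that future causally complete level sets suffice. We do not reprove these extensions to noncompact level sets. More recently, Meco, Sakovich and Sormani \cite{MSS} constructed uniform Temple charts and applied them to local encoding and to the isometry problem.

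Our simplification is to test with the squared Lorentzian distance from a point $o$ slightly to the past of $p$. In ordinary normal coordinates $(t,y)$ at $o$ this is
\be\label{test}
f_o=\max\{0,\ t|t|-|y|^2\}.
\ee
The formula shows that $f_o$ is locally Lipschitz, and the Gauss lemma shows that it is monotone. We let $o\to p$ only at the very end, so no estimate has to be uniform in $o$. The functions themselves are classical. Their monotonicity is the textbook reason why causal curves cannot leave a light cone \cite[Chapter 5]{ONeill}, and Lorentzian distances from a point serve as monotone test functions in the work of Moretti \cite{Moretti} and Franco \cite{Franco}.

Theorem~\ref{local} is proven in Section~\ref{sec:local}, and the global theorem in Section~\ref{sec:global}. In Section~\ref{sec:isom} we recover the application given in \cite[Theorem 1.3]{SS}.

\begin{thm}\label{isom}
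For $i=1,2$, let $(N_i^{n+1},g_i)$, $n\ge2$, be a spacetime whose cosmological time $\tau_i$ is regular and whose null distance $\hat d_{\tau_i}$ encodes causality. Let $F:N_1\to N_2$ be a bijection such that
\be\label{preserve}
\tau_2\circ F=\tau_1,\qquad \hat d_{\tau_2}(F(p),F(q))=\hat d_{\tau_1}(p,q)\quad\text{for all }p,q\in N_1.
\ee
Then $F$ is a diffeomorphism and $F^*g_2=g_1$.
\end{thm}

The encoding hypothesis here is now known to follow from regularity \cite{BG}. Like \cite{SS}, we quote Levichev's theorem to see that $F$ is conformal. We then find the conformal factor from the length of one geodesic, in place of the coarea formula.

\section{Examples}

The first example shows why $o$ is placed in the past of $p$. The second explains the choice of neighborhoods in Theorem~\ref{local}. Neither is used in the proofs.

\begin{example}\label{mink}
In Minkowski space let $p$ be the origin, $o=(-s,0)$ and $q=(t,y)$. If $s=0$, then $f_o(p)=0$ and the inequality $f_o(q)\ge f_o(p)$ says nothing. If $s>0$, it says that $q$ lies on or above a hyperboloid through $p$:
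\be
t\ge\sqrt{s^2+|y|^2}-s.
\ee
If this holds for every $s>0$, then $t\ge|y|$, that is, $q\in J^+(p)$.
\end{example}

\begin{example}\label{slit}
We use a slit cylinder, as in Hawking and Ellis \cite[Figure 38]{HE}. Give $(\mathbb{R}/6\mathbb{Z})\times\mathbb{R}$ the metric $-dt^2+dx^2$, and let $N$ be the complement of the two rays
\be
\{t=-1,\ x\ge-1\}\quad\text{and}\quad\{t=1,\ x\le1\}.
\ee
Representing $t$ in $[-1,5)$, set
\be
\tau(t,x)=\begin{cases} t+7&\text{if } x<t<1,\\ t+1&\text{otherwise.}\end{cases}
\ee
Away from the null segment $\{t=x,\ |x|<1\}$, the function $\tau$ is smooth with $d\tau=dt$. Across the segment it jumps up by $6$ as $t-x$ becomes positive, and $t-x$ is locally nondecreasing along future causal curves. So along any such curve $\tau$ increases by at least $\int dt$. Hence $\tau$ is a generalized time function, and \eqref{anti} holds with $U=N$ and the Riemannian metric $\frac12(dt^2+dx^2)$.

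Let $p=(0,0)$ and $q=(0,-\delta)$ with $0<\delta<1$. The ray at $t=1$ blocks all future causal curves from $p$, so $J^+(p)=\{|x|\le t<1\}$ does not contain $q$. On the other hand, for $0<\epsilon<1$ the polygon with vertices
\be
(0,0),\quad(-\epsilon,0),\quad(1,1+\epsilon),\quad(5,-1-\delta),\quad(6,-\delta)
\ee
projects to a curve in $N$ from $p$ to $q$. Its first edge is past causal, the others are future causal, and its null length is $6+2\epsilon$. Thus
\be
\dhat(p,q)=6=\tau(q)-\tau(p).
\ee
As $\delta$ is arbitrarily small, \eqref{future} fails in every manifold neighborhood of $p$.
\end{example}

\section{Causality is Encoded Locally}\label{sec:local}

We first confine short curves to a compact part of a convex neighborhood (Lemma~\ref{confine}). Next we check the two properties of $f_o$ (Lemma~\ref{monotone}). Summing over the pieces of a curve then gives Theorem~\ref{local}.

We use only the following standard facts \cite[Chapter 5]{ONeill}. Every point has arbitrarily small \emph{convex} neighborhoods $V$, that is, open sets which are normal neighborhoods of each of their points. For $o,x\in V$ there is a unique geodesic $[0,1]\to V$ from $o$ to $x$, and its initial velocity $\exp_o^{-1}(x)$ depends smoothly on $(o,x)$. If $P_o(x)$ is its final velocity, then the Gauss lemma says that
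\be\label{gauss}
\nabla Q_o=2P_o,\qquad\text{where } Q_o(x)=g\big(\exp_o^{-1}(x),\exp_o^{-1}(x)\big).
\ee

Fix $z\in N$, a set $U\ni z$ as in \eqref{anti}, and a convex neighborhood $V\subset U$ of $z$. Put
\be
W=\{x\in U: d_U(z,x)<r\},\qquad K=\{x\in U: d_U(z,x)\le2r\},
\ee
where $r>0$ is so small that $K$ is a compact subset of $V$.

\subsection{Short Piecewise Causal Curves}

This step is the usual first exit argument, as in \cite{SV,SS}.

\begin{lem}\label{confine}
A piecewise causal curve $\beta$ that starts in $W$ and has $\Lhat(\beta)<r$ stays in $K$.
\end{lem}

\begin{proof}
If not, stop $\beta$ when $d_U(z,\cdot)$ first reaches $2r$. The stopped curve lies in $K\subset U$. Applying \eqref{anti} to its break points $x_0,\dots,x_k$ gives the contradiction
\[
r<d_U(x_0,x_k)\le\sum_{i=1}^k d_U(x_{i-1},x_i)\le\sum_{i=1}^k|\tau(x_i)-\tau(x_{i-1})|\le\Lhat(\beta).\qedhere
\]
\end{proof}

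\subsection{Squared Distance Functions}

Given $o\in V$, let $(t,y)\in\mathbb{R}\times\mathbb{R}^n$ be normal coordinates on $V$ centered at $o$, with $\partial_t$ future directed at $o$. Thus $Q_o=-t^2+|y|^2$. Define $f_o:V\to[0,\infty)$ by \eqref{test}. It is positive exactly where $t>|y|$, so
\be\label{positive}
f_o(x)>0\iff\exp_o^{-1}(x)\text{ is future timelike}.
\ee

\begin{lem}\label{monotone}
The function $f_o$ is Lipschitz on $(K,d_U)$ and is nondecreasing along future causal curves in $V$.
\end{lem}

\begin{proof}
As the maximum of two $C^1$ functions, $f_o$ is locally Lipschitz, hence Lipschitz on the compact set $K$.

Let $\gamma$ be a future causal curve in $V$. On the open set $\{f_o>0\}$ we have $f_o=-Q_o$, and $P_o$ is future timelike by \eqref{positive}. There \eqref{gauss} gives
\be
(f_o\circ\gamma)'=-2g(P_o,\gamma')\ge0.
\ee
So once $f_o\circ\gamma$ is positive, it never decreases. Since $f_o\ge0$, the claim follows.
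\end{proof}

\subsection{Proof of the Local Theorem}

\begin{proof}[Proof of Theorem~\ref{local}]
Reversing the time orientation and replacing $\tau$ by $-\tau$ exchanges \eqref{future} and \eqref{past} without changing $\dhat$, $W$ or $r$. So it suffices to take $p\in W$ and $q\in N$ with
\be\label{hyp}
\dhat(p,q)=\tau(q)-\tau(p)<r
\ee
and show that $q\in J^+(p)$.

Let $\beta$ be any piecewise causal curve from $p$ to $q$ with $\Lhat(\beta)<r$. By Lemma~\ref{confine} it lies in $K$, and in particular $q\in V$. Let $x_0,\dots,x_k$ be its break points, and put $\Delta_i=\tau(x_i)-\tau(x_{i-1})$. Fix $o\in V$, and let $C_o$ be a Lipschitz constant for $f_o$ on $K$. Then
\be\label{step}
f_o(x_{i-1})-f_o(x_i)\le\tfrac12C_o\big(|\Delta_i|-\Delta_i\big).
\ee
Indeed, on a future piece the right side is zero and the left side is nonpositive by Lemma~\ref{monotone}. On a past piece the right side is $C_o|\Delta_i|$, which is at least $C_o\,d_U(x_{i-1},x_i)$ by \eqref{anti}. Summing \eqref{step} over $i$, we get
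\be
f_o(p)-f_o(q)\le\tfrac12C_o\Big(\Lhat(\beta)-\big(\tau(q)-\tau(p)\big)\Big).
\ee
By \eqref{hyp}, the infimum of the right side over $\beta$ is zero. Therefore
\be\label{compare}
f_o(q)\ge f_o(p)\qquad\text{for every }o\in V.
\ee

Now let $o=\exp_p(-sv)$, where $v\in T_pN$ is future timelike and $s>0$ is small. By \eqref{positive} we have $f_o(p)>0$. Hence $f_o(q)>0$ by \eqref{compare}, so $\exp_o^{-1}(q)$ is future timelike. Letting $s\to0$, we find that $\exp_p^{-1}(q)$ is future causal or zero. Thus $q\in J^+(p)$.
\end{proof}

\section{Causality is Encoded Globally when $\tau$ is Proper}\label{sec:global}

We call $\tau$ \emph{proper} if it takes values in an interval $A\subset\mathbb{R}$ and the preimage of every compact subset of $A$ is compact. This includes the cases $A=(0,T)$ and $A=\mathbb{R}$. The following is \cite[Theorem 4.1]{SS}.

\begin{thm}\label{global}
If $\tau$ is a proper, locally anti-Lipschitz generalized time function on a spacetime $(N,g)$, then \eqref{future} holds for all $p,q\in N$.
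\end{thm}

Write $p\preceq q$ when $\dhat(p,q)=\tau(q)-\tau(p)$. Sakovich and Sormani join such points by a minimizing curve, obtained from the Arzel\`a--Ascoli theorem. Since Theorem~\ref{local} is uniform in $p$, finitely many midpoints will be enough for us.

\subsection{Finding Midpoints}

\begin{lem}\label{midpoint}
If $\tau$ is a proper generalized time function and $p\preceq q$, then there is a point $m$ with $p\preceq m\preceq q$ and $\tau(m)=\frac12(\tau(p)+\tau(q))$.
\end{lem}

\begin{proof}
We first note that $\tau$ and $\dhat$ are continuous. Fix $x\in N$ and $x^\pm\in I^\pm(x)$. On the neighborhood $D=I^+(x^-)\cap I^-(x^+)$ of $x$, the values of $\tau$ lie in $[\tau(x^-),\tau(x^+)]$. The values in this interval at distance at least $\epsilon$ from $\tau(x)$ form a compact set, whose preimage is closed and misses $x$. So $\tau$ is continuous at $x$. For $y\in D$, traveling through $x^+$ gives
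\be
\dhat(x,y)\le2\tau(x^+)-\tau(x)-\tau(y).
\ee
Letting $y\to x$ and then $x^+\to x$ shows that $\dhat(x,y)\to0$. So $\dhat$ is continuous by the triangle inequality, as observed in \cite{SV}.

The level set $\Sigma=\{\tau=\frac12(\tau(p)+\tau(q))\}$ is compact, and every curve from $p$ to $q$ meets it. Let $m$ minimize $\dhat(p,\cdot)+\dhat(\cdot,q)$ on $\Sigma$. Cutting each piecewise causal curve from $p$ to $q$ at a point of $\Sigma$, we see that
\be
\dhat(p,m)+\dhat(m,q)\le\dhat(p,q)=\big(\tau(m)-\tau(p)\big)+\big(\tau(q)-\tau(m)\big).
\ee
By \eqref{lower}, this forces $p\preceq m\preceq q$.
\end{proof}

\subsection{From Local to Global}

\begin{proof}[Proof of Theorem~\ref{global}]
Suppose $p\preceq q$. Cover the compact set $S=\tau^{-1}[\tau(p),\tau(q)]$ by finitely many sets $W$ from Theorem~\ref{local}, and let $r$ be the smallest of the corresponding numbers. Repeated use of Lemma~\ref{midpoint} gives a finite chain
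\be
p=p_0\preceq p_1\preceq\dots\preceq p_\ell=q
\ee
in $S$ with $0\le\tau(p_i)-\tau(p_{i-1})<r$. By Theorem~\ref{local}, $p_i\in J^+(p_{i-1})$ for each $i$. Hence $q\in J^+(p)$.
\end{proof}

\section{Recovering the Lorentzian Metric}\label{sec:isom}

Theorem~\ref{isom} needs two published results, neither of which was used above. The first is due to Levichev \cite{Levichev} and builds on work of Hawking, King and McCarthy and of Malament; see Minguzzi's survey \cite{Minguzzi}.

\begin{thm}[Levichev]\label{levichev}
Let $F:N_1\to N_2$ be a bijection between distinguishing spacetimes of dimension $n+1\ge3$ such that $q\in J^+(p)$ if and only if $F(q)\in J^+(F(p))$. Then $F$ is a diffeomorphism, and $F^*g_2=\phi^2g_1$ for a smooth function $\phi>0$.
\end{thm}

The second is part of \cite[Theorem 1.2]{AGH}.

\begin{thm}[Andersson, Galloway and Howard]\label{rays}
A spacetime with regular cosmological time $\tau$ is globally hyperbolic, and so distinguishing. Each point $q$ is the endpoint of a unit speed future timelike geodesic $\gamma:(0,\tau(q)]\to N$ with $\tau(\gamma(s))=s$ for all $s$.
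\end{thm}

\begin{proof}[Proof of Theorem~\ref{isom}]
By \eqref{future} and \eqref{preserve}, both $F$ and $F^{-1}$ preserve the causal relation. So $F$ is a time orientation preserving diffeomorphism with $F^*g_2=\phi^2g_1$, by Theorems~\ref{levichev} and~\ref{rays}.

Given $q\in N_1$, let $b=\tau_1(q)$ and take $\gamma$ as in Theorem~\ref{rays}. By its definition, $\tau_2$ increases along a future timelike curve by at least the Lorentzian length of that curve. Applying this to $F\circ\gamma|_{[a,b]}$ for $0<a<b$ gives
\be
\int_a^b\phi(\gamma(s))\,ds\le\tau_2(F(\gamma(b)))-\tau_2(F(\gamma(a)))=b-a.
\ee
Dividing by $b-a$ and letting $a\to b$, we obtain $\phi(q)\le1$. The same argument for $F^{-1}$ gives $1/\phi\le1$. Hence $\phi\equiv1$.
\end{proof}

\end{document}
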